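\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}

\title{Cosystolic expansion of building quotients without a thickness assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite quotient of the affine building of $PGL_{d+1}$ over a non-archimedean local field is a cosystolic expander in each degree $k\le d-2$, with constant $\exp(-O(k\log k))$. The constant is independent of the dimension, the coefficients and the size $q$ of the residue field, and every $q\ge2$ is allowed. This covers the complexes of Lubotzky, Samuels and Vishne.

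The best earlier bound, due to Dikstein and Dinur, is $\exp(-O(k^6\log k))$ and requires $q$ to be large. They asked whether $q=2$ is possible. We also obtain our bound for the spherical building of $SL_n(\F_q)$, where it is optimal up to the logarithm in the exponent. The proof has three ingredients:
\begin{itemize}
\item A self-correction principle, which clears a cocycle from every face whose local tests usually pass.
\item Tests supported far from the face being tested. These exist below the rank, and let mixing on the group take the place of expansion in links.
\item Tests that spread a cocycle evenly over the types of faces, which removes the dependence on the dimension.
\end{itemize}
\end{abstract}

\section{Introduction}

Graph expansion extends to simplicial complexes in more than one way. The spectral extension asks that links be expanding graphs. The cohomological extension, introduced by Linial and Meshulam \cite{LM} and by Gromov \cite{Gro}, is the subject of this paper. For a complex $X$ and a group $\Gamma$, the \emph{cosystolic expansion} $h^k(X,\Gamma)$ is the largest $\beta$ such that
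\[ \wt(\delta f)\ \ge\ \beta\cdot\dist(f,Z^k)\qquad\text{for every $k$-cochain $f$.}\]
Here $Z^k$ is the set of cocycles and $\wt$ is the normalized Hamming weight. Thus $h^k$ is the soundness of the test that reads $\delta f$ on one random face. If all cocycles are coboundaries, one speaks of \emph{coboundary expansion}.

The first bounded degree examples came from the Ramanujan (LSV) complexes of \cite{LSV}. These are finite quotients of the $d$-dimensional building of $PGL_{d+1}(K)$, where $K$ is a local field with $q$ elements in its residue field. Their expansion was proved by Kaufman, Kazhdan and Lubotzky \cite{KKL} for $k=1$ and by Evra and Kaufman \cite{EK} in general, and the constants were improved by Kaufman and Mass \cite{KM}. Dikstein and Dinur \cite{DD} gave the first bound that is independent of $d$ and $q$:
\begin{equation}\label{eq:old}
h^k(X,\Gamma)\ge\exp(-O(k^6\log k))\qquad\text{for } k\le d-2\text{ and } q>q_0(k).
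\end{equation}
All of these proofs need links with a very small second eigenvalue, and so they take $q$ large. Dikstein and Dinur ask whether expansion persists for $q=2$, and what the right dependence on $k$ is. We answer the first question and improve the bound.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $K$ be any non-archimedean local field, let $X$ be a finite quotient of the building of $PGL_{d+1}(K)$, and let $0\le k\le d-2$. Let $\Gamma$ be an abelian group, or any group if $k=1$. Then
\[ h^k(X,\Gamma)\ \ge\ (k+2)^{-C(k+1)}.\]
\end{theorem}

The quotient need not be Ramanujan. We deduce the theorem from a filling statement, which also shows that non-trivial cohomology classes are heavy.

\begin{theorem}\label{thm:fill}
Let $X$ be as above, let $1\le m\le d-1$ and let $\Gamma$ be abelian. Every $g\in Z^m(X,\Gamma)$ with $\wt(g)\le(m+1)^{-Cm}$ equals $\delta y$ for some $y$ with $\wt(y)\le(m+1)^{Cm}\wt(g)$.
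\end{theorem}

For spherical buildings, the dimension-free bound of \cite{DD} is $\exp(-O(k^5\log k))$. Our tests improve this as well.

\begin{theorem}\label{thm:sph}
Let $k\ge0$, $n\ge k+3$, let $q$ be a prime power and let $\Gamma$ be abelian. The spherical building $\Delta$ of $SL_n(\F_q)$ is a coboundary expander with $h^k(\Delta,\Gamma)\ge(k+2)^{-C(k+1)}$.
\end{theorem}

Wild \cite{Wild} showed that $h^k(\Delta,\F_2)\le(k+2)2^{-(k+1)}+o_q(1)$ when $n=k+3$. So the best bound that holds uniformly in $n$ and $q$ lies between $\exp(-O(k\log k))$ and $\exp(-\Omega(k))$. In Appendix~\ref{app:two} we show that for $k=1$ and arbitrary groups, the condition $k\le d-2$ in Theorem~\ref{thm:main} is necessary.

\subsection{Applications of cosystolic expansion}

\paragraph{Topological overlap.} Suppose that a $k$-dimensional complex has $h^j\ge\beta$ over $\F_2$ for all $j<k$, and that its non-trivial cocycles in these degrees have weight at least $\nu$. By Gromov's theorem \cite{Gro,DKW}, every continuous map of the complex to $\mathbb R^k$ covers some point by a fraction $\nu\beta^{O(k)}/(2(k+1)!)-o(1)$ of the $k$-faces. The error tends to zero with the largest weight of a vertex. For $k\le d-1$, Theorems~\ref{thm:main} and~\ref{thm:fill} therefore give the $k$-skeleton of $X$ an overlap constant of $\exp(-O(k^2\log k))-o(1)$, for every $q$. The constant in \cite{DD} is $\exp(-O(k^7\log k))$, for large $q$.

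\paragraph{Cover stability.} Dinur and Meshulam \cite{DM} proved that the soundness of the triangle test for covers with structure group $\Gamma$ equals $h^1(X,\Gamma)$. Hence all finite quotients with $d\ge3$ are cover-stable with one absolute constant, including those with $q=2$.

\subsection{Related work}

As far as we know, \eqref{eq:old} was the best bound for these complexes. Recent progress concerns other families: coset complexes give bounded degree coboundary expanders in every dimension \cite{OAI} and polynomial swap coboundary expansion \cite{DOV}, both over large fields. For higher rank lattices and locally symmetric spaces, Bader and Sauer \cite{BS} study expansion with real coefficients, and Fr\k{a}czyk and Lowe \cite{FL} prove waist inequalities.

Several of our tools are borrowed. The self-correction principle combines the majority argument of Blum, Luby and Rubinfeld \cite{BLR} with Gromov's skeleton-by-skeleton filling \cite{Gro}. Random cones come from \cite{Gro,LMM}. Convex hulls of lattices are due to Faltings; see \cite{JSY}. Our mixing lemma is a uniform decay estimate of the kind proved by Oh \cite{Oh}. We prove it directly, in every characteristic, by a Heisenberg group argument in the spirit of \cite{Laf,Opp}. Section~\ref{sec:near} plays the role of the color restriction of \cite{DD}, whose cones are also built from sums of small subspaces.

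\subsection{Open questions}

We do not determine the optimal dependence on $k$. For quotients with $k\le d-2$ we know no upper bound that tends to zero with $k$. Our method cannot reach $\exp(-O(k))$ as it stands, since it sums over the flags of a simplex. The case $k=d-1$ with abelian coefficients also remains open, and we do not treat buildings of other types.

\subsection{Overview of the proof of Theorem~\ref{thm:main}}

Let $g=\delta f$ be a light cocycle of degree $m=k+1$. We look for a light $y$ with $\delta y=g$. Any $m+1$ vertices of the building span a contractible convex hull, and summing $g$ over this hull extends $g$ to a cocycle $\hat g$ on all tuples of vertices.

\paragraph{Self-correction.} Attach a distribution on vertices to each face, and test a face by evaluating $\hat g$ on samples from its subfaces. We show that $g$ can be cleared, at small cost, from all faces whose tests usually pass. For $m=1$ this is a majority vote. One lets $y(v)$ be the most likely value of $\hat g(a,v)$ over the samples $a$ of $v$. If $\hat g(a,a')$ usually vanishes for samples of $u$ and $v$, then $g(uv)=y(v)-y(u)$. The degree of the complex plays no part.

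\paragraph{Far tests.} We sample by stretching a lattice by a factor $\pi^{-R}$ along a random line. When $m+1\le d$, the $m+1$ lines of a test cannot span $K^{d+1}$. As a result, the \emph{entire} hull stays at distance about $R$ from the tested face. The size of the hull is polynomial in $R$, while correlations at distance $R$ decay exponentially, even for $q=2$. So the faces that fail their tests are rarer than the support of $g$. One round of correction divides the weight by four, and we iterate.

\paragraph{Near tests.} The last step needs $g$ to be light on each type of face, and there are $\binom{d+1}{m+1}$ types. When $d$ is large we first apply self-correction with a second sampler, whose hulls are spread over all types.

\subsection{Organization of this paper}

Section~\ref{sec:pre} sets up buildings and hulls. Sections~\ref{sec:self}, \ref{sec:far} and~\ref{sec:near} carry out the three steps above, and Section~\ref{sec:end} derives the theorems. Appendix~\ref{app:nonab} treats non-abelian coefficients. Appendix~\ref{app:two} gives the upper bound in dimension two.

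\section{Preliminaries and notation}\label{sec:pre}

\subsection{Coboundary and cosystolic expansion}

To sample from $X(j)$, the set of $j$-dimensional faces, choose a uniform maximal face and then a uniform $j$-face in it. Cochains are alternating functions on oriented faces. We write $\wt(f)$ for the probability that $f$ is non-trivial on a random face, and $\dist(f,f')$ for the probability that $f$ and $f'$ differ. For an arbitrary group, a $1$-cochain satisfies $f(vu)=f(uv)^{-1}$, and $\delta f(uvw)=f(uv)f(vw)f(wu)$.

We fix $m\ge1$ and treat two settings together.
\begin{itemize}
\item $\Gamma$ is abelian and $g$ is an $m$-cocycle. To \emph{correct $g$ to $g'$ at cost $c$} is to find $y$ with $g'=g-\delta y$ and $\wt(y)\le c$.
\item $\Gamma$ is arbitrary, $m=2$ and $g=\delta f$. To correct $g$ to $g'$ at cost $c$ is to find $f'$ with $g'=\delta f'$ and $\dist(f,f')\le c$.
\end{itemize}
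Costs of successive corrections add. The symbols $\kappa_0,\kappa_1,\dots$ denote numbers that depend only on $m$ and are at most $(m+1)^{O(m)}$.

\subsection{Complexes of interest}

\paragraph{The affine building.} Let $K$ have ring of integers $\OO$, uniformizer $\pi$ and residue field $\F_q$. Put $n=d+1$. The vertices of the building $\B$ are the classes $[L]$ of $\OO$-lattices in $K^n$ under scaling. Its faces are given by the chains $L_0\subsetneq\dots\subsetneq L_j\subsetneq\pi^{-1}L_0$. In particular, any two lattices representing vertices of one face are comparable. The distance between two vertices is the least $D$ for which they have representatives $L\subseteq L'\subseteq\pi^{-D}L$.

Vertices have colors in $\mathbb Z/n$, with $\col(L')-\col(L)$ equal to the length of $L'/L$ when $L\subseteq L'$. The \emph{type} of a face is its set of colors. Let $G$ be the color-preserving subgroup of $PGL_n(K)$, and let $G_r$ be the stabilizer of a face $r$, a compact open subgroup. We use three standard facts \cite{AB}: $\B$ is contractible; $SL_n(K)$ is transitive on the faces of each type; and for any two faces there is a basis of $K^n$ in which all their lattices are diagonal.

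We identify the lattices between $L$ and $\pi^{-1}L$ with the subspaces of $\pi^{-1}L/L\cong\F_q^n$. The link of $[L]$ consists of the flags of proper non-zero subspaces. It is the spherical building of $SL_n(\F_q)$.

\paragraph{Quotients.} A \emph{finite quotient} is a finite simplicial complex $X=\Lambda\backslash\B$, where $\Lambda<PGL_n(K)$ is discrete and $\B\to X$ is a covering. Then $\Lambda$ acts freely on faces, and distinct subfaces of a face lie in distinct orbits. We regard cochains on $X$ as $\Lambda$-invariant cochains on $\B$.

Let $\Lambda_0=\Lambda\cap G$ and let $h\in\Lambda_0\backslash G$ be Haar-random. For a face $\tau$ of type $I$, the face $h\tau$ is uniform among the faces of type $I$ modulo $\Lambda_0$. For $|I|=m+1$ put
\[ \wt_I(g)=\Pr_h[g(h\tau)\text{ is non-trivial}],\qquad \|g\|=\max_I\wt_I(g).\]
A random face of $X$ is the image of a random face of a uniformly random type. Hence $\wt(g)=\E_I\wt_I(g)$.

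\subsection{Convex hulls}

For a tuple $T=([M_0],\dots,[M_j])$ of vertices, $\Hull(T)$ is the subcomplex induced on the vertices $[\sum_i\pi^{-z_i}M_i]$, $z\in\mathbb Z^{j+1}$. It is equivariant, depends only on the set of entries, and grows with that set. The hull of a face is the face itself.

\begin{lemma}\label{lem:hull}
Suppose that each $[M_i]$ is within distance $D$ of $[M_0]$.
\begin{enumerate}
\item $\Hull(T)$ is finite, has dimension at most $j$, and has at most $j!(D+1)^j$ faces of dimension $j$.
\item $\Hull(T)$ is contractible.
\item Suppose that the $M_i$ are subspaces of $\pi^{-1}L/L$ whose sum is proper. Then the vertices of $\Hull(T)$ are the sums of non-empty subfamilies. Every $j$-face has the form $e_0\subsetneq e_0+e_1\subsetneq\dots\subsetneq e_0+\dots+e_j$ for an ordering $e_0,\dots,e_j$ of the entries.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale so that $M_0\subseteq M_i\subseteq\pi^{-D}M_0$. Represent each vertex of the hull by the lattice $N$ with $M_0\subseteq N$ and $\pi^{-1}M_0\not\subseteq N$. The representatives of a face then form a chain $N_0\subsetneq\dots\subsetneq N_\ell\subsetneq\pi^{-1}N_0$.

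Let $z_i(N)$ be the largest $z$ with $\pi^{-z}M_i\subseteq N$. Then $N=\sum_i\pi^{-z_i(N)}M_i$, with $z_0(N)=0$ and $-D\le z_i(N)\le0$. Each step along the chain increases some coordinate, and each of $z_1,\dots,z_j$ increases by at most one in total. So $\ell\le j$, and a $j$-face is determined by $z(N_0)$ and the order of the increases. This proves the first item.

Put $N'=N+\pi^{-1}M_0$. For every $a$ we have
\[N_0\subseteq\dots\subseteq N_a\subseteq N_a'\subseteq\dots\subseteq N'_\ell\subseteq\pi^{-1}N_0,\]
so these lattices span a face. The standard triangulation of a prism now shows that $[N]\mapsto[N']$ is homotopic to the identity. On representatives this map is $N\mapsto\pi N+M_0$, so some iterate of it is constant. This proves the second item.

For the third, scale a sum so that $\max z_i=0$. The terms with $z_i<0$ lie in $L$ and can be dropped. A $j$-face is thus a chain of $j+1$ partial sums. The sets of entries contained in them are non-empty and strictly increasing, which gives the ordering.
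\end{proof}

\paragraph{Extending cochains.} Let $\Sigma$ be the complex of all finite sets of vertices of $\B$. Define $\Phi(u)=u$ on vertices. For an oriented $j$-simplex $T$ of $\Sigma$, let $\Phi(T)$ be the integral $j$-chain in $\Hull(T)$ with boundary $\Phi(\partial T)$. By Lemma~\ref{lem:hull} it exists and is unique. So $\Phi$ is an equivariant chain map that fixes the faces of $\B$. For a cochain $g$ with abelian coefficients put $\hat g=g\circ\Phi$, and let $\hat g=0$ on tuples with a repeated entry. Then $\hat g$ extends $g$, we have $\delta\hat g=\widehat{\delta g}$, and
\begin{equation}\label{eq:carrier}
\hat g(T)\ne0\quad\Longrightarrow\quad\Hull(T)\text{ contains a face in the support of }g.
\end{equation}

\section{Self-correction}\label{sec:self}

\begin{definition}
A \emph{sampler} assigns to each non-empty face $s$ of $\B$ with $|s|\le m+1$ a finitely supported distribution $\nu_s$ on vertices, equivariantly under $PGL_n(K)$. A \emph{test} in a face $r$ with $|r|\le m+1$ is a sequence
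\[t\subseteq s_0\subseteq\dots\subseteq s_j\subseteq r,\qquad j\ge0,\quad s_0\neq\emptyset,\quad |t|+j=m.\]
Its outcome is the $(m+1)$-tuple $T$ formed by the vertices of $t$ and independent samples $a_i\sim\nu_{s_i}$. The test \emph{fails} if $g$ is non-trivial on some $m$-face of $\Hull(T)$. It is \emph{free} if $t=\emptyset$.
\end{definition}

There are at most $\kappa_0=(m+1)(m+3)^{m+1}$ tests in $r$. Let $E(r)$ be the sum of their failure probabilities, and let $F(r)$ be the same sum over the free tests. For a given test, let $\mu_J$ be the expected number of $m$-faces of type $J$ in its hull. A union bound gives
\begin{equation}\label{eq:avg}
\E_h\Pr[\text{the $h$-translate of the test fails}]\le\sum_J\mu_J\wt_J(g).
\end{equation}

\begin{proposition}\label{prop:self}
Let $\kappa_1=(m+1)^{5m+4}$. For every sampler, $g$ can be corrected at cost $\kappa_1\E_{s\in X(m-1)}E(s)$ to some $g'$ that is trivial on every $m$-face $r$ with $F(r)<1/\kappa_1$.
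\end{proposition}

We assume here that $\Gamma$ is abelian. The other setting is handled in Appendix~\ref{app:nonab}.

\subsection{Additional notation}

A \emph{flag} $\sigma$ is a set of non-empty faces of size at most $m+1$ that is totally ordered by inclusion. A \emph{$j$-cell} of $\sigma$ is a sequence $x=(x_0,\dots,x_j)$ of pairs $x_i=(s_i,a_i)$, where $s_0\subseteq\dots\subseteq s_j$ belong to $\sigma$ and $a_i$ is in the support of $\nu_{s_i}$. Its \emph{pattern} is $(s_0,\dots,s_j)$ and its \emph{mass} is $\prod_i\nu_{s_i}(a_i)$. It is \emph{full} in $\sigma$ if every member of $\sigma$ occurs in its pattern.

A \emph{cell cochain} is a $\Gamma$-valued function on $j$-cells that vanishes whenever two consecutive entries are equal. The usual alternating sum defines $\delta$ on cell cochains. Let $|\zeta|_\sigma$ be the total mass of the cells of $\sigma$ on which $\zeta\ne0$. A deleted entry ranges over a set of mass at most $|\sigma|$, so in degree $m-1$
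\begin{equation}\label{eq:delta}
|\delta\zeta|_\sigma\le(m+1)\,|\sigma|\,|\zeta|_\sigma .
\end{equation}
The formula $\Theta(x)=\hat g(a_0,\dots,a_m)$ defines a $\Lambda$-invariant cell cocycle. By \eqref{eq:carrier}, $|\Theta|_\sigma\le F(r)$ whenever the members of $\sigma$ are contained in $r$.

\begin{lemma}\label{lem:potential}
There is a $\Lambda$-invariant cell cochain $\zeta$ of degree $m-1$ such that, for every flag with $|\sigma|\le m$, we have $\delta\zeta=\Theta$ on the cells of $\sigma$ and $|\zeta|_\sigma\le(m+1)^{4|\sigma|}|\Theta|_\sigma$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:self}}

\begin{proof}[Proof, given Lemma~\ref{lem:potential}]
The cocycle $\Xi=\Theta-\delta\zeta$ vanishes on every cell whose pattern has a repetition. Let $\sigma$ be a complete flag of an $m$-face $r$. Suppose that two full $m$-cells of $\sigma$ differ only in entry $i$. The equation $\delta\Xi=0$ on $(x_0,\dots,x_i,x_i',\dots,x_m)$ shows that $\Xi$ agrees on them, because all other terms have a repetition. So $\Xi$ is constant on the full $m$-cells of $\sigma$, which have total mass one.

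Every $(m-1)$-cell misses a member of $\sigma$, so $|\zeta|_\sigma\le(m+1)^{4m+1}|\Theta|_\sigma$. By \eqref{eq:delta}, $|\Xi|_\sigma\le\kappa_1F(r)$. Therefore
\begin{equation}\label{eq:vanish}
F(r)<1/\kappa_1\quad\Longrightarrow\quad\Xi=0\text{ on all cells of all complete flags of }r.
\end{equation}

We return to $X$ by barycentric subdivision. Introduce a formal vertex $\langle s\rangle$ for each face $s$, and write $*$ for the join. On augmented oriented chains, define $b(\emptyset)=\emptyset$, $p(\emptyset)=0$ and
\[ b(s)=\langle s\rangle*b(\partial s),\qquad p(s)=\langle s\rangle*(s-p(\partial s)).\]
Induction gives $\partial b=b\partial$ and $\partial p+p\partial=\mathrm{id}-b$. The chain $b(s)$ is a signed sum of the complete flags of $s$. The chain $p(s)$ is a signed sum of the simplices $t\cup\{\langle s_0\rangle,\dots,\langle s_j\rangle\}$, where $\emptyset\ne t=s_0\subset\dots\subset s_j=s$ and each step adds one vertex.

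Sample $a_s\sim\nu_s$ independently for one face in each $\Lambda$-orbit, and extend equivariantly. To evaluate $\hat g$ on these chains, substitute $a_s$ for $\langle s\rangle$. To evaluate a cell cochain on $b(s)$, write each flag in increasing order and substitute $(s,a_s)$. For an $(m-1)$-face $s$ put
\[ y(s)=\hat g(p(s))+\zeta(b(s)).\]
Since $\hat g$ is a cocycle and $\hat g(b(r))=\Theta(b(r))$,
\[ \delta y(r)=g(r)-\hat g(b(r))+\delta\zeta(b(r))=g(r)-\Xi(b(r)).\]
By \eqref{eq:vanish}, $g'=g-\delta y$ vanishes where required, for every choice of samples.

Each term of $p(s)$ is the outcome of a different test in $s$. Each of the $m!$ terms of $b(s)$ is a random cell of a flag $\sigma$ with $|\sigma|=m$, so $\zeta$ is non-zero on it with probability at most $|\zeta|_\sigma$. Hence
\[\Pr[y(s)\ne0]\le E(s)+m!(m+1)^{4m}F(s)\le\kappa_1E(s).\]
Some choice of samples therefore has the stated cost.
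\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
We define $\zeta$ on the full cells of $\sigma$ by induction on $|\sigma|\le m$. We treat one flag in each $\Lambda$-orbit and translate. Let $\zeta_0$ equal $\zeta$ on the non-full cells of $\sigma$ and zero on the full ones. By induction, $|\zeta_0|_\sigma\le m(m+1)^{4(|\sigma|-1)}|\Theta|_\sigma$, and the cocycle $\Theta'=\Theta-\delta\zeta_0$ vanishes on the non-full cells of $\sigma$.

Sample $c_s\sim\nu_s$ independently for $s\in\sigma$. For $x_i=(s_i,a_i)$ write $\bar x_i=(s_i,c_{s_i})$, and define
\[ \eta(x_0,\dots,x_{m-1})=\sum_{i=0}^{m-1}(-1)^i\,\Theta'(\bar x_0,\dots,\bar x_i,x_i,\dots,x_{m-1}).\]
If two consecutive entries of $x$ are equal, the same holds in every term, so $\eta$ is a cell cochain. It vanishes on non-full cells. The prism identity gives $\delta\eta(x)=\Theta'(x)-\Theta'(\bar x)$. An $m$-cell $\bar x$ has two equal consecutive entries because $|\sigma|\le m$. Thus $\delta\eta=\Theta'$.

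The $i$-th term of $\eta$ vanishes unless $s_0,\dots,s_i$ are distinct. In that case, for a random $x$ with a given pattern, its argument is a random cell of the pattern in which $s_i$ is doubled. For fixed $i$, different patterns have different doubles. So $\E|\eta|_\sigma\le m|\Theta'|_\sigma$. Fix samples that attain this bound and put $\zeta=\zeta_0+\eta$. By \eqref{eq:delta},
\[|\zeta|_\sigma\le m|\Theta|_\sigma+\bigl(1+m^2(m+1)\bigr)|\zeta_0|_\sigma\le(m+1)^{4|\sigma|}|\Theta|_\sigma.\qedhere\]
\end{proof}

\section{Filling cocycles via far tests}\label{sec:far}

\begin{proposition}\label{prop:far}
There is $\kappa_2$ such that, if $m\le n-2$ and $\|g\|\le1/\kappa_2$, then $g$ can be corrected to the trivial cochain at cost $\kappa_2\|g\|$.
\end{proposition}

Fix an integer $R\ge1$. The \emph{far sampler} $\nu_s$ chooses a uniform vertex $[L]$ of $s$ and a Haar-uniform $x\in L\setminus\pi L$, and outputs $[L+\pi^{-R}\OO x]$. The entries of a test are within distance $2R+1$ of each other. By Lemma~\ref{lem:hull}, its hull has at most $S=m!(2R+2)^m$ faces of dimension $m$.

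\begin{lemma}[Key lemma]\label{lem:far}
Let $m\le n-2$ and let $[L]$ be a vertex of $r$. Every vertex in the hull of a free test in $r$ has distance at least $R-1$ from $[L]$.
\end{lemma}

The group $G$ acts on $L^2(\Lambda_0\backslash G)$ by right translation.

\begin{lemma}[Mixing]\label{lem:mix}
Let $n\ge3$, and let $r,\tau$ be faces that contain vertices at distance at least $D$. Let $\phi,\psi\in L^2(\Lambda_0\backslash G)$ be fixed by $G_r$ and $G_\tau$ respectively, and let $\phi$ have mean zero. Then $|\langle\phi,\psi\rangle|\le100\cdot2^{-D/4}\|\phi\|_2\|\psi\|_2$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:far}, given the lemmas]
Put $\lambda=100\cdot2^{-(R-1)/4}$ and $\kappa_2=2\kappa_0\kappa_1S$. Take $R=C_0m^2$, with $C_0$ a large absolute constant. Then $\kappa_2\lambda\le1/2$ and $\kappa_2=(m+1)^{O(m)}$.

Apply Proposition~\ref{prop:self} with the far sampler. By \eqref{eq:avg}, the cost is at most $\kappa_1\kappa_0S\|g\|=\kappa_2\|g\|/2$. We claim that $\|g'\|\le\|g\|/4$.

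Fix an $m$-face $r$. For an $m$-face $\tau$, let $A_\tau(h)$ be the indicator that $g(h\tau)$ is non-trivial. It is fixed by $G_\tau$, and $\|A_\tau\|_2^2=\E A_\tau\le\|g\|$. Put
\[\Psi=\sum_{\text{free tests in }r}\ \E_T\sum_{\tau\in\Hull(T)(m)}A_\tau .\]
Then $F(hr)\le\Psi(h)$ and $\E\Psi\le\kappa_0S\|g\|\le1/(2\kappa_1)$.

The group $G_r$ fixes each subface of $r$, so it preserves the law of each test. Hence $\Psi=\Pi_r\Psi$, where $\Pi_r$ averages over $G_r$. By Lemma~\ref{lem:far}, every $\tau$ in the sum satisfies the hypothesis of Lemma~\ref{lem:mix} with $D=R-1$. Taking $\phi=\Pi_rA_\tau-\E A_\tau$ and $\psi=A_\tau$ gives $\|\Pi_rA_\tau-\E A_\tau\|_2\le\lambda\|g\|^{1/2}$. Summing, we get $\|\Psi-\E\Psi\|_2\le\kappa_0S\lambda\|g\|^{1/2}$. By Chebyshev's inequality,
\[\Pr_h[F(hr)\ge1/\kappa_1]\le(2\kappa_1\kappa_0S\lambda)^2\|g\|\le\|g\|/4 .\]
This holds for every type of $r$, which proves the claim.

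Now repeat the correction. Since $X$ is finite, we reach the trivial cochain after finitely many rounds. The costs form a geometric series with sum at most $\kappa_2\|g\|$.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:far}]
The samples are $M_i=L_i+\pi^{-R}\OO x_i$ for $0\le i\le m$, where $L\subseteq L_i\subseteq\pi^{-1}L$ and $x_i\in L_i\setminus\pi L_i$. Write a vertex of the hull as $N=\sum_i\pi^{-z_i}M_i$ with $\max z_i=0$. Suppose that $\pi^{-a}L\subseteq N\subseteq\pi^{-b}L$. We must show that $b-a\ge R-1$.

Take $i$ with $z_i=0$. Then $\pi^{-R}x_i\in N$ and $x_i\notin\pi L$, so $b\ge R$. On the other hand, $N\subseteq\pi^{-1}L+U$, where $U$ is the $K$-span of $x_0,\dots,x_m$. Since $m+1<n$, the image of $L$ in $K^n/U$ is a non-zero lattice. Comparing images gives $a\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mix}]
We may assume that $\|\phi\|_2=\|\psi\|_2=1$ and $D\ge4$. Choose a basis in which the two distant vertices are $L=\OO^n$, in $r$, and $\bigoplus_i\pi^{-a_i}\OO$, in $\tau$, with $a_1-a_3\ge D$. Let $u_{ij}(x)$ denote the elementary matrices, let $U_{ij}(a)=u_{ij}(\pi^{-a}\OO)$, and let $\Pi_{ij}(a)$ average over this compact group.

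A matrix $\gamma$ with $(\gamma-1)M\subseteq\pi M$ fixes every face containing $[M]$. Hence $\phi$ is fixed by all the groups $U_{ij}(-1)$, and $\psi$ is fixed by $U_{13}(D-1)$. Writing $\phi_a=\Pi_{13}(a)\phi$, it suffices to bound $\|\phi_{D-1}\|_2$.

We first show that for $0\le b<a$,
\begin{equation}\label{eq:heis}
\|\phi_a-\Pi_{12}(b)\phi_a\|_2\le q^{-(a-b)/2},\qquad\|\phi_a-\Pi_{23}(b)\phi_a\|_2\le q^{-(a-b)/2}.
\end{equation}
Decompose $\phi=\sum\phi_{\chi,\omega}$ under the compact abelian group $U_{13}(a)U_{12}(a-1)$. Here $\chi$ is a character of $\pi^{-a}\OO$ and $\omega$ is a character of $\pi^{1-a}\OO$. For $y\in\pi\OO$, the element $u_{32}(y)$ fixes $\phi$, commutes with $U_{12}(a-1)$, and satisfies
\[u_{13}(x)\,u_{32}(y)=u_{32}(y)\,u_{13}(x)\,u_{12}(xy).\]
So it carries $\phi_{1,\omega}$ to $\phi_{\omega_y,\omega}$, where $\omega_y(x)=\omega(xy)$.

Suppose that $\omega$ is non-trivial on $\pi^{-b}\OO$. The kernel of $y\mapsto\omega_y$ then lies in $\pi^{a-b+1}\OO$, so there are at least $q^{a-b}$ different characters $\omega_y$. Thus $\|\phi_{1,\omega}\|_2^2\le q^{-(a-b)}\sum_\chi\|\phi_{\chi,\omega}\|_2^2$. Summing over these $\omega$ proves the first inequality. The second is proved in the same way, with $U_{23}$ in place of $U_{12}$ and $u_{21}(y)$ in place of $u_{32}(y)$.

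Let $a\ge3$ and $b=\lceil(a+1)/2\rceil$. By \eqref{eq:heis}, each element of $U_{12}(b)$ or $U_{23}(b)$ moves $\phi_a$ by at most $2\cdot2^{1/2-a/4}$. Each element of $U_{13}(a+1)$ is a commutator of two such elements, so it moves $\phi_a$ by at most four times as much. Averaging gives $\|\phi_{a+1}-\phi_a\|_2\le12\cdot2^{-a/4}$.

The limit $\phi_\infty$ is the projection of $\phi$ to the vectors fixed by $u_{13}(K)$. By the Howe--Moore theorem \cite{HM}, a vector fixed by an unbounded subgroup in a unitary representation of $SL_n(K)$ is fixed by all of $SL_n(K)$. The image of $SL_n(K)$ is normal in $G$, and together with $G_r$ it generates $G$. So $\Pi_r\phi_\infty$ is constant, and $\|\phi_\infty\|_2^2=\langle\Pi_r\phi_\infty,\phi\rangle=0$. Therefore
\[\|\phi_{D-1}\|_2\le\sum_{a\ge D-1}12\cdot2^{-a/4}\le100\cdot2^{-D/4}.\qedhere\]
\end{proof}

\section{Spreading over types via near tests}\label{sec:near}

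\begin{proposition}\label{prop:near}
There is $\kappa_3$ such that every $g$ can be corrected, at cost $\kappa_3\wt(g)$, to some $g'$ with $\|g'\|\le\kappa_3\wt(g)$.
\end{proposition}

If $n\le100(m+1)^3$ we can take $g'=g$, because $\|g\|\le n^{m+1}\wt(g)$. For the rest of the section let $n>100(m+1)^3$, and put $w=\lfloor n/(2(m+1)^2)\rfloor$.

The lattices representing the vertices of a face $s$ form a chain. A \emph{gap} of $s$ is a pair $P\subsetneq Q$ of consecutive members, up to scaling, and its \emph{width} is $\dim Q/P$. There are $|s|\le m+1$ gaps, and their widths sum to $n$. The \emph{near sampler} $\nu_s$ chooses uniformly a gap of width at least $n/(m+1)$, then a uniform integer $w'\in\{1,\dots,w\}$, and outputs a uniform $W$ with $P\subset W\subset Q$ and $\dim W/P=w'$.

\begin{lemma}\label{lem:load}
Consider a test $t\subseteq s_0\subseteq\dots\subseteq s_j$ for the near sampler. View its entries as subspaces of $V=\pi^{-1}L/L$, where $[L]$ is any vertex of $s_0$. Their sum is always a proper subspace, and for every type $J$,
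\[\mu_J\le(m+1)!\left(w^{-(j+1)}\,\mathbf 1[\col(t)\subseteq J]+n^{-(m+1)}\right).\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:near}, given Lemma~\ref{lem:load}]
For a free test, in a face of any type, $\mu_J\le2(m+1)!\,w^{-(m+1)}$. For a general test in a random ordered face, $\col(t)$ is a uniform set of $|t|$ colors. It lies in $J$ with probability at most $((m+1)/n)^{|t|}\le w^{-|t|}$, so the same bound on $\mu_J$ holds on average. In both cases \eqref{eq:avg} bounds the average failure probability by
\begin{equation}\label{eq:near}
2(m+1)!\,w^{-(m+1)}\binom n{m+1}\wt(g)\le\kappa_4\wt(g),\qquad\kappa_4=2\bigl(4(m+1)^2\bigr)^{m+1}.
\end{equation}
Apply Proposition~\ref{prop:self}. The cost is at most $\kappa_0\kappa_1\kappa_4\wt(g)$. By Markov's inequality for $F$, the same number bounds $\wt_I(g')$ for every $I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
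Condition on the gaps $P_\ell\subsetneq Q_\ell$ chosen for $s_0,\dots,s_j$, viewed as subspaces of $V$. Let $W_\ell$ be the samples and let $w_\ell=\dim W_\ell/P_\ell$. Then $\sum_\ell w_\ell\le n/(2(m+1))$. The spaces $P_\ell$ and $Q_\ell$ and the vertices of $t$ all belong to the chain of $s_j$, so they are pairwise comparable.

\emph{Partial sums.} Let $A$ be a non-empty set of entries, with sum $N_A$. Let $P_A$ be the largest space among the vertices of $t$ in $A$ and the $P_\ell$ with $W_\ell\in A$. Call $\ell$ \emph{active} for $A$ if $W_\ell\in A$ and $P_A\subsetneq Q_\ell$. Neither $P_A$ nor the set of active indices depends on the $w_\ell$. An inactive sample in $A$ is contained in $P_A$, so $N_A=P_A+\sum_{\ell\text{ active}}W_\ell$. We claim that
\begin{equation}\label{eq:room}
\dim Q_\ell/P_A\ge n/(m+1)\qquad\text{for every active }\ell.
\end{equation}
This is clear if $P_A=P_\ell$. Otherwise $P_A$ lies strictly inside a gap of $s_\ell$, so it is not a vertex of $s_\ell$ or of $t$. Then $P_A=P_{\ell'}$ with $s_{\ell'}\supset s_\ell$, and $Q_{\ell'}\subseteq Q_\ell$. This proves \eqref{eq:room}. It follows that $N_A\ne V$. Indeed, either no index is active and $N_A=P_A$, or $\dim N_A<\dim Q_\ell$ for an active $\ell$.

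\emph{General position.} We next show that
\begin{equation}\label{eq:generic}
\dim N_A=\dim P_A+\sum_{\ell\text{ active}}w_\ell
\end{equation}
with high probability. Build each active $W_\ell$ from $P_\ell$ one vector at a time, each vector being uniform in $Q_\ell$ outside the part of $W_\ell$ already built. By \eqref{eq:room}, the span of $P_A$ and all earlier vectors meets $Q_\ell$ in codimension at least $n/(2(m+1))$. The new vector lies in this span with probability at most $2^{-n/(2(m+1))}$. So for any $m+1$ given sets $A$, equation \eqref{eq:generic} holds for all of them except with probability at most $n\,2^{-n/(2(m+1))}$. This is at most $n^{-(m+1)}$, since $n>100(m+1)^3$.

\emph{Counting.} By the third item of Lemma~\ref{lem:hull}, each $m$-face of the hull comes from one of the $(m+1)!$ orderings $e_0,\dots,e_m$ of the entries. Fix an ordering, and put $A_a=\{e_0,\dots,e_a\}$ and $N_a=N_{A_a}$. Suppose that $N_0\subsetneq\dots\subsetneq N_m$ is a face of type $J$ and that \eqref{eq:generic} holds for every $A_a$.

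If $e_a$ is a vertex of $t$, then it is comparable with every entry and is not contained in $N_{a-1}$. So it contains all earlier entries, and $N_a=e_a$. Hence $\col(t)\subseteq J$.

If $e_a=W_\ell$, then $\ell$ is active for $A_a$, since otherwise $W_\ell\subseteq P_{A_a}=P_{A_{a-1}}\subseteq N_{a-1}$. Moreover $J$ determines the numbers $\dim N_a$, because $\col(N_a)=\col(L)+\dim N_a$ and $0\le\dim N_a<n$. The equations \eqref{eq:generic} for $A_0,\dots,A_m$ therefore determine the $w_\ell$ one after another. The $w_\ell$ take these values with probability at most $w^{-(j+1)}$. Summing over the orderings completes the proof.
\end{proof}

\section{Expansion of quotients and of spherical buildings}\label{sec:end}

\subsection{Finite quotients}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fill}]
Let $m\le d-1=n-2$ and $\kappa_5=\kappa_3(1+\kappa_2)$. Suppose that $\wt(g)\le1/\kappa_5$. Proposition~\ref{prop:near} corrects $g$ to some $g'$ with $\|g'\|\le\kappa_3\wt(g)\le1/\kappa_2$. Proposition~\ref{prop:far} then corrects $g'$ to the trivial cochain. The total cost is at most $\kappa_5\wt(g)$. This proves Theorem~\ref{thm:fill}.

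Now let $f$ be a $k$-cochain, and take $m=k+1$ and $g=\delta f$. If $\wt(g)\le1/\kappa_5$, the correction gives a cocycle within distance $\kappa_5\wt(g)$ of $f$. Otherwise $\dist(f,Z^k)\le1\le\kappa_5\wt(g)$. So $h^k(X,\Gamma)\ge1/\kappa_5$.
\end{proof}

\subsection{Spherical buildings}

\begin{proof}[Proof of Theorem~\ref{thm:sph}]
Realize $\Delta$ as the link of a vertex $o=[L]$ of $\B$, and put $m=k+1$ and $V=\pi^{-1}L/L$. Extend the given $k$-cochain $f$ by zero to $\B$. For each face $s$ of $\Delta$ with $|s|\le m$, including the empty face, independently choose a vertex $a_s$ of $\Delta$ as follows.
\begin{itemize}
\item If $n>100(m+1)^3$, draw $a_s$ from the near sampler $\nu_{s\cup\{o\}}$.
\item Otherwise, let $a_s$ be a uniform line in the smallest subspace of $s$, or in $V$ if $s=\emptyset$.
\end{itemize}
Define a cone in $\Sigma$ by $c(\emptyset)=a_\emptyset$ and $c(s)=a_s*(s-c(\partial s))$. By induction $\partial c+c\partial=\mathrm{id}$. So on each $k$-face $s$ of $\Delta$,
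\[ f(s)-\delta(\hat f\circ c)(s)=\widehat{\delta f}(c(s)).\]
The chain $c(s)$ has at most $3\cdot m!$ terms. Each consists of the vertices of a face $t$ and of $a_{s_0},\dots,a_{s_j}$, where $t=s_0\subset\dots\subset s_j=s$ and $t$ may be empty.

The entries of each term have a proper sum in $V$. In the first case this is Lemma~\ref{lem:load}. In the second case, either all entries lie in the largest subspace of $t$, or they are $m+1<n$ lines. By Lemma~\ref{lem:hull}, the hull of each term lies in $\Delta$ and has at most $(m+1)!$ faces of dimension $m$.

The stabilizer of $o$ is transitive on the faces of $\Delta$ of each type, so \eqref{eq:avg} holds with $h$ uniform in this stabilizer. Now let $s$ be random. In the first case, the computation \eqref{eq:near}, with $n-1$ colors, shows that a given hull meets the support of $\delta f$ with probability at most $\kappa_4\wt(\delta f)$. In the second case this probability is at most $(m+1)!\binom{n-1}{m+1}\wt(\delta f)\le(100(m+1)^3)^{m+1}\wt(\delta f)$. By \eqref{eq:carrier}, some choice of the $a_s$ puts $f$ within distance $(m+1)^{O(m)}\wt(\delta f)$ of the coboundary $\delta(\hat f\circ c)$.
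\end{proof}

\begin{thebibliography}{DKW18}
\small
\bibitem[AB08]{AB} P. Abramenko and K. Brown. \emph{Buildings: Theory and Applications}. Springer, 2008.
\bibitem[BS25]{BS} U. Bader and R. Sauer. Higher property T and below-rank phenomena of lattices. arXiv:2511.20192.
\bibitem[BLR93]{BLR} M. Blum, M. Luby and R. Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.} 47, 1993.
\bibitem[DD24]{DD} Y. Dikstein and I. Dinur. Coboundary and cosystolic expansion without dependence on dimension or degree. RANDOM 2024. arXiv:2304.01608.
\bibitem[DOV26]{DOV} Y. Dikstein, I. Oppenheim and I. Valentiner-Branth. Polynomial swap coboundary expansion with applications to LTCs and PCPs. arXiv:2611.16295.
\bibitem[DM22]{DM} I. Dinur and R. Meshulam. Near coverings and cosystolic expansion. \emph{Arch. Math.} 118, 2022.
\bibitem[DKW18]{DKW} D. Dotterrer, T. Kaufman and U. Wagner. On expansion and topological overlap. \emph{Geom. Dedicata} 195, 2018.
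\bibitem[EK16]{EK} S. Evra and T. Kaufman. Bounded degree cosystolic expanders of every dimension. STOC 2016.
\bibitem[FL26]{FL} M. Fr\k{a}czyk and B. Lowe. Minimal submanifolds and waists of locally symmetric spaces. arXiv:2609.40200.
\bibitem[Gro10]{Gro} M. Gromov. Singularities, expanders and topology of maps, Part 2. \emph{Geom. Funct. Anal.} 20, 2010.
\bibitem[HM79]{HM} R. Howe and C. Moore. Asymptotic properties of unitary representations. \emph{J. Funct. Anal.} 32, 1979.
\bibitem[JSY07]{JSY} M. Joswig, B. Sturmfels and J. Yu. Affine buildings and tropical convexity. \emph{Albanian J. Math.} 1, 2007.
\bibitem[KKL16]{KKL} T. Kaufman, D. Kazhdan and A. Lubotzky. Isoperimetric inequalities for Ramanujan complexes and topological expanders. \emph{Geom. Funct. Anal.} 26, 2016.
\bibitem[KM22]{KM} T. Kaufman and D. Mass. Double balanced sets in high dimensional expanders. RANDOM 2022.
\bibitem[Laf08]{Laf} V. Lafforgue. Un renforcement de la propri\'et\'e (T). \emph{Duke Math. J.} 143, 2008.
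\bibitem[LM06]{LM} N. Linial and R. Meshulam. Homological connectivity of random 2-complexes. \emph{Combinatorica} 26, 2006.
\bibitem[LMM16]{LMM} A. Lubotzky, R. Meshulam and S. Mozes. Expansion of building-like complexes. \emph{Groups Geom. Dyn.} 10, 2016.
\bibitem[LSV05]{LSV} A. Lubotzky, B. Samuels and U. Vishne. Explicit constructions of Ramanujan complexes of type $\tilde A_d$. \emph{European J. Combin.} 26, 2005.
\bibitem[Oh02]{Oh} H. Oh. Uniform pointwise bounds for matrix coefficients of unitary representations and applications to Kazhdan constants. \emph{Duke Math. J.} 113, 2002.
\bibitem[Ope26]{OAI} OpenAI. Bounded-degree coboundary expanders in every dimension. Preprint, github.com/openai/math, 2026.
\bibitem[Opp23]{Opp} I. Oppenheim. Banach property (T) for $SL_n(\mathbb Z)$ and its applications. \emph{Invent. Math.} 234, 2023.
\bibitem[Wil22]{Wild} P. Wild. \emph{High-Dimensional Expansion and Crossing Numbers of Simplicial Complexes}. PhD thesis, ISTA, 2022.
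\end{thebibliography}

\appendix

\section{Non-abelian self-correction}\label{app:nonab}

We prove Proposition~\ref{prop:self} for $m=2$ and $g=\delta f$, over an arbitrary group. Sections~\ref{sec:far} and~\ref{sec:near} use only the statement of that proposition and the support of $g$, so they need no change.

By Lemma~\ref{lem:hull}, the hull of two vertices $a,b$ is a tree. Let $\hat f(a,b)$ be the product of $f$ along the path from $a$ to $b$ in this tree. The hull of three vertices is simply connected. So $\hat f(a,b)\hat f(b,c)=\hat f(a,c)$ unless $(a,b,c)$ \emph{fails}, meaning that its hull meets the support of $g$. All choices below are made $\Lambda$-equivariantly.

\begin{proof}
For each face $s$ with $|s|\le3$, choose a vertex $c_s$ such that $(c_s,a,a')$, with $a,a'\sim\nu_s$, fails with probability at most that of the free test $(s,s,s)$. For $s\subsetneq s'$, let $\varphi(s,s')$ be a most likely value of
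\[\xi(a,b)=\hat f(c_s,a)\,\hat f(a,b)\,\hat f(b,c_{s'}),\qquad a\sim\nu_s,\ b\sim\nu_{s'}.\]
Two independent samples $(a,b)$ and $(a',b')$ give the same value unless one of $(c_s,a,a')$, $(a,a',b)$, $(a',b,b')$, $(b,b',c_{s'})$ fails. These correspond to four different free tests in $s'$. The largest probability of a value is at least the collision probability, so
\begin{equation}\label{eq:maj}
\Pr[\xi(a,b)\ne\varphi(s,s')]\le F(s').
\end{equation}

Let $r$ be a triangle with $F(r)<1/4$, and let $s\subsetneq s'\subsetneq r$. With positive probability, samples from $\nu_s,\nu_{s'},\nu_r$ form a passing triple and give the most likely value for all three pairs. Hence $\varphi(s,s')\varphi(s',r)=\varphi(s,r)$.

Sample $a_v\sim\nu_v$ for each orbit of vertices, and put $\psi(v)=\hat f(v,a_v)\hat f(a_v,c_v)$. For an edge $e=uv$ define
\[f'(uv)=\psi(u)\,\varphi(u,e)\,\varphi(v,e)^{-1}\psi(v)^{-1}.\]
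On the edges of a triangle $r$ as above, $f'(uv)=\psi(u)\varphi(u,r)\bigl(\psi(v)\varphi(v,r)\bigr)^{-1}$. So $\delta f'$ is trivial on $r$.

To bound the cost, sample also $b\sim\nu_e$. By \eqref{eq:maj}, except with probability $2F(e)$,
\[f'(uv)=\hat f(u,a_u)\,\hat f(a_u,b)\,\hat f(b,a_v)\,\hat f(a_v,v).\]
This equals $f(uv)$ unless one of $(u,a_u,b)$, $(v,a_v,b)$, $(u,v,b)$ fails. These are outcomes of three different tests in $e$. Thus $\Pr[f'(e)\ne f(e)]\le3E(e)$, and some choice of the $a_v$ has the required cost.
\end{proof}

\section{Two-dimensional quotients do not expand over all groups}\label{app:two}

\begin{proposition}
Let $d=2$, and suppose that $\B\to X$ is injective on the ball of radius $\ell\ge1$ around a vertex $v$. Then $h^1(X,\Gamma)\le1/\ell$ for some group $\Gamma$.
\end{proposition}

\begin{proof}
Fix an apartment through $v$ and a triangle $\tau\ni v$ in it. Let $X^-$ be $X$ with the interior of the image of $\tau$ removed, and let $\Gamma=\pi_1(X^-)$. Using a spanning tree, let $f$ assign to each edge the class of the loop that it closes. Then $\delta f$ is supported on the removed triangle, so $\wt(\delta f)\le1/|X(2)|$.

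The apartment is a triangulated plane. Let $\gamma_1,\dots,\gamma_\ell$ be the hexagonal cycles at distances $1,\dots,\ell$ from $v$. Since $\B$ is contractible and two-dimensional, $\gamma_i$ bounds a unique $2$-chain, and this chain contains $\tau$. A null-homotopy of the image of $\gamma_i$ in $X^-$ would lift to a filling that avoids $\tau$. So the product of $f$ along $\gamma_i$ is non-trivial.

The product of any cocycle along $\gamma_i$ is trivial. The images of the $\gamma_i$ in $X$ are disjoint, so $f$ differs from every cocycle on at least $\ell$ edges. Each edge lies in $q+1$ triangles. Therefore
\[h^1(X,\Gamma)\le\frac{|X(1)|}{\ell\,|X(2)|}=\frac{3}{(q+1)\ell}\le\frac1\ell.\qedhere\]
\end{proof}

\end{document}
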